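# The Leading Coefficient of Polynomial Termination Complexity for VASS Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if the termination or counter complexity of a VASS game is polynomially bounded, then it equals $(\gamma+o(1))\,n^k$ for an integer $k\ge1$ and a real $\gamma>0$. This sharpens the $\Theta(n^k)$ classification of Ajdarów and Kučera, with no restriction on the game. We also describe how the limit can be approached. The complexity falls below $\gamma n^k$ by at most $O(n^{k-\beta})$ for some $\beta>0$, but it can stay above $\gamma n^k$ for very long. One game has complexity $3n^2+\Theta(n^2/\log n)$, and no primitive recursive bound on the time to converge holds for all games. For demonic VASS, the error is $O(n^{k-\beta})$ on both sides.

## 1 Introduction

Vector addition systems with states (VASS) model programs with unbounded counters. In a *VASS game*, each control state belongs either to Demon, who wants the program to use many resources, or to Angel, who wants the opposite. A VASS is *demonic* if Demon owns all states. Suppose that all counters start at $n$ and both players play optimally. The number of steps is then the *termination complexity* $\mathcal L(n)$, and the largest value of a counter $c$ is the *counter complexity* $\mathcal C[c](n)$.

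Ajdarów and Kučera [3] proved that these functions, when polynomially bounded, lie in $\Theta(n^k)$ for an integer $k$. Their theorem allows $\mathcal L(n)/n^k$ to oscillate between two positive constants. We prove that it always converges.

The analysis in [3] reduces games to demonic VASS through *locking* strategies, in which Angel makes the same choice at every visit to a state. These strategies preserve the degree. They do not preserve the coefficient.

**Example 1.** We use the multiplication gadget of [3], written $\mathit{Mult}(e,s,o)$. It has two demonic states with self-loops $(-e,+e',+o)$ and $(+e,-e',+o)$, where $e'$ is a partner counter of $e$. Each switch between the two states decrements $s$. The gadget is entered in the first state and can be left from either. If $e+e'=A$ on entry and $j$ switches are made, then $o$ grows by at most $(j+1)A$, and Demon can make it grow by at least $jA$.

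Consider a game with three consecutive stages.

1. Demon iterates a loop that decrements $u$ and increments $x,x',y,y',z$.
2. As often as Angel wishes, $x,x',z$ are decreased by $2$, after which Demon moves $y$ to $y'$ and back, one unit per step.
3. The play ends in $\mathit{Mult}(x,z,o)$.

Stage 1 raises five counters to $2n$. If Angel executes stage 2 exactly $sn$ times, where $0\le s\le1$, then Demon obtains $(8s+8(1-s)^2)n^2+O(n)$ steps. The minimum is at $s=1/2$, so $\mathcal L(n)=6n^2+O(n)$. A locking strategy has $s\in\{0,1\}$ and concedes $8n^2+O(n)$ steps.

**Existing results.** Brázdil et al. [5] showed that $\mathcal L(n)/n$ converges to a computable rational for strongly connected demonic VASS with $\mathcal L\in O(n)$. Leroux [10] separated polynomial from exponential complexity, and Zuleger [13] determined the polynomial degree of strongly connected demonic VASS. Kučera, Leroux and Velan [9] located VASS and VASS games in the Grzegorczyk hierarchy. Ajdarów and Kučera [3] established the integrality of the degree for all demonic VASS and all VASS games, and classified the complexity of deciding it. Later work treats probabilistic VASS [1, 2]. Apart from the linear case of [5], these results do not determine a constant factor.

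**Our contribution.** Let $F$ be a polynomially bounded termination or counter complexity. We prove the following.

- For every VASS game, $F(n)/n^k$ converges to some $\gamma>0$. The sequence is non-increasing up to a polynomially small error, so $F(n)\ge\gamma n^k-O(n^{k-\beta})$.
- The matching upper bound is false for games. Already for $k=2$, the convergence can be as slow as the inverse of any primitive recursive function.
- For demonic VASS, $F(n)=\gamma n^k+O(n^{k-\beta})$. In general, $\beta$ cannot exceed $1/k$.

The proof of convergence has two parts. First, we show that as long as the counters keep fixed orders of magnitude, the game hardly depends on the scale $n$. Here we transfer strategies by erasing cycles from the history, an idea from first-cycle games [7, 4] that was applied to energy games in [8]. We store the erased cycles, release them in bulk, and iterate this at most $d+1$ times in dimension $d$.

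Second, a counter may pass through all orders of magnitude between $n$ and $n^k$. When Demon imitates a larger instance of the game, every such change works in his favour. A maximality argument over real exponent vectors turns this observation into a proof.

## 2 Preliminaries

We write $\vec n=(n,\dots,n)$, and $|\cdot|$ is the maximum norm. Products and inequalities of vectors are componentwise. For a real $n>0$, a vector $\kappa$ and a scalar $\beta$, the vector $n^{\kappa+\beta}$ has components $n^{\kappa_c+\beta}$.

**Definition 2.** A *VASS game* $\mathcal A$ with $d$ counters consists of a finite set $Q$ of states, each angelic or demonic, and a finite set of transitions $(p,u,q)\in Q\times\mathbb Z^d\times Q$. Every state has an outgoing transition.

The *effect* $\Delta(\pi)$ of a finite path is the sum of its updates. We fix a bound $W\ge1$ on the norms of the updates. A *play* is an infinite path. A *strategy* of a player selects an outgoing transition after every finite path that ends in a state of that player.

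**VASS termination complexity.** A *configuration* is a pair $pv\in Q\times\mathbb N^d$. Given the initial vector $v$, the *computation* of a play is its longest prefix along which all counters stay non-negative. As in [3], either player may end the computation by selecting a transition that would make a counter negative.

Let $\mathit{Tval}(pv)$ be the supremum of the numbers of transitions that Demon can guarantee from $pv$. Let $\mathit{Cval}[c](pv)$ be the supremum of all $t$ such that he can force the computation to visit a configuration with $c\ge t$. Then
$$\mathcal L(n)=\max_{p}\mathit{Tval}(p\vec n),\qquad \mathcal C[c](n)=\max_p\mathit{Cval}[c](p\vec n).$$

Both functions are non-decreasing and in $\Omega(n)$. By [3, Section 4], for every $k\ge1$ each of them is in $O(n^k)$ or in $\Omega(n^{k+1})$. A polynomially bounded complexity is therefore in $\Theta(n^k)$ for an integer $k\ge1$, called its *degree*.

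A fresh counter $\mathit{sc}$ incremented by every transition satisfies $\mathcal C[\mathit{sc}](n)=\mathcal L(n)+n$. Hence it suffices to prove our general statements for counter complexity.

## 3 VASS Games

Our main result is the following.

**Theorem 3.** *Let $F$ be $\mathcal L$ or $\mathcal C[c]$ for an arbitrary VASS game, and suppose that $F$ is polynomially bounded, of degree $k$. There are $B,\beta>0$ such that*
$$\frac{F(n)}{n^k}\le\frac{F(m)}{m^k}+\frac B{m^\beta}\qquad\text{for all } n\ge m\ge1.\tag{1}$$
*Consequently, $\gamma=\lim_n F(n)/n^k$ exists and is positive, and $F(n)\ge\gamma n^k-Bn^{k-\beta}$ for all $n\ge1$.*

The next theorem shows that this estimate has to be one-sided.

**Theorem 4.**

*(a) There is a VASS game with a counter $o$ such that both $\mathcal L(n)$ and $\mathcal C[o](n)$ are $3n^2+\Theta(n^2/\log n)$.*

*(b) For every primitive recursive $g$, there is a VASS game with $\lim_n\mathcal L(n)/n^2=3$ such that, for all sufficiently large $r$,*
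$$\mathcal L(n)\ge(3+1/r)\,n^2-2n\qquad\text{whenever } r\le n\le g(r).$$

We prove Theorem 4 in Section 3.1 and Theorem 3 in Sections 3.2 and 3.3.

### 3.1 Lower bounds on the error

A *round* consists of four states $p_1\to p_2\to p_3\to p_4$ joined by zero updates. The states $p_1,p_3$ are demonic and $p_2,p_4$ are angelic.

In $p_2$, Angel may *quit* to a final copy of $\mathit{Mult}(e,x,o)$. In $p_4$, she may quit to a final copy of $\mathit{Mult}(e,y,o)$. We say that $x$ is *shown* in $p_2$ and $y$ is shown in $p_4$. If she quits when the shown value is $t\le 2n$, then Demon obtains between $2nt$ and $2nt+O(n)$ further steps. The same bounds hold for the increase of $o$.

The state $p_1$ has self-loops $(-y,+x)$ and $(-b',+b)$. In a *paid round*, $p_3$ has self-loops
$$(-x,+y,-2b,+2b')\qquad\text{and}\qquad(-x,+y,-z).$$

Until Angel quits, $x+y=b+b'=2n$. If Demon moves $\delta$ units from $x$ to $y$ in $p_3$, the two shown values add up to $2n+\delta$. The first loop of $p_3$ moves at most $n$ units per round, and each further unit costs one unit of $z$. This gives two strategies, for $1\le r\le n$.

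- **(D)** Starting in $p_1$, Demon can play $r$ paid rounds while always showing $t_r=\lfloor(3n+\lfloor n/r\rfloor)/2\rfloor$. He uses the first loop of $p_3$ exactly $n$ times in each round. Note that $(3+1/r)n^2-2n\le2nt_r\le4n^2$.
- **(A)** Angel can quit as soon as the shown value is at most $(3+1/r)n/2$. A paid round in which both shown values exceed this threshold costs more than $n/r$ units of $z$. Hence there are fewer than $r$ such rounds.

*Proof of Theorem 4(a).* Close one paid round into a cycle. Add the loop $(-o',+o)$ to $p_1$ and the loop $(-o,+2o')$ to $p_3$. Demon can double $o+o'$ in every round, and he cannot do better.

Let Demon use (D) with $r=\lceil\log_2n\rceil+2$. If Angel quits during these rounds, then $o$ reaches $2nt_r$. Otherwise it reaches $8n^2$. Thus $\mathcal C[o](n)\ge3n^2+\Omega(n^2/\log n)$. The same bound holds for $\mathcal L(n)\ge\mathcal C[o](n)-n$.

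Let Angel use (A) with $r=\lfloor\frac12\log_2n\rfloor$. Until she quits, both $o$ and the number of steps are $O(n^{3/2})$. The totals are therefore at most $(3+1/r)n^2+O(n^{3/2})$. A start inside a final gadget gives only $2n^2+O(n)$. ∎

*Proof of Theorem 4(b).* We use the usual weak computers for the Ackermann hierarchy (cf. [11]). Let $\mathcal B_0$ be a single transition $(+c_0)$, and let $\mathcal B_{i+1}$ be the demonic program
$$\textbf{loop}\,\{(-c_0,+c_{i+1})\};\qquad\textbf{loop}\,\{(-c_{i+1},+c_0);\ \mathcal B_i\}.$$

From $c_0=r$, the program $\mathcal B_i$ can reach $c_0=f_i(r)$, where $f_1(r)=2r$ and $f_{i+1}(r)$ is at least the $r$-fold iterate of $f_i$ applied to $1$. Choose $j$ with $f_j(r)\ge2g(r)+r$ for all large $r$. Let $\mathcal B$ be $\mathcal B_j$ with a final self-loop $(-c_0)$. Let $\mathcal B'$ be $\mathcal B$ with all increments doubled. Since $\mathcal B_i$ does not touch $c_{i+1}$, induction shows that $\mathcal B'$ terminates from every configuration.

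Our game starts with a paid round that Demon may repeat. In this round, the first loop of $p_3$ also adds $2$ to $c_0$. The game continues with $\mathcal B$, in which every transition with update $u$ is replaced by a round whose state $p_3$ has the single loop $(-x,+y)+u$.

Let $r$ be large and $r\le n\le g(r)$. Demon uses (D), which gives $c_0\ge2nr$. He then takes $\delta=2n$ in each round, always showing $2n$, and so simulates $\mathcal B$ from $c_0=r$ in units of $2n$. He can do this for at least $2g(r)\ge2n$ rounds, which take at least $4n^2$ steps. Whether or not Angel quits, the computation has at least $2nt_r$ steps. This proves the displayed bound. The same strategy with $r=n$ shows $\liminf\mathcal L(n)/n^2\ge3$, since we may assume $g(n)\ge n$.

Now fix $r$ and let Angel use (A). The paid rounds leave the counters of $\mathcal B$ at $O(rn)$. In every later round that she lets pass, $n<\delta\le2n$. Hence the counters of $\mathcal B$ are at most $n$ times those of $\mathcal B'$ along the same path, started with values $O(r)$. A start in the middle of a round changes these initial values by at most $2$.

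By König's lemma, the number of rounds is bounded in terms of $r$ alone. Each round takes $O(n)$ steps. Thus $\limsup\mathcal L(n)/n^2\le3+1/r$ for every $r$. ∎

### 3.2 Changing the scale

In this subsection, counters may be negative. Fix a VASS game $\mathcal A$ and a real vector $\kappa\in(0,\infty)^d$. The *position* of a finite path $\pi$ at *scale* $m$ is the pair consisting of its last state and the vector $m^{-\kappa}\Delta(\pi)$.

Let $S,T\subseteq Q\times\mathbb R^d$. A finite path is *successful* for $(S,T)$ if its position lies in $T$ and the positions of all its prefixes, itself included, lie in $S$. Demon *wins* $(S,T)$ from $p$ if he can force a successful prefix. We write $S^\varepsilon=\{(q,x+y):(q,x)\in S,\ |y|\le\varepsilon\}$.

**Proposition 5.** *There is a constant $C\ge1$, depending only on $\mathcal A$ and $\kappa$, with the following property. Let $a\ge2$ be an integer, let $m,m'\ge a^C$ be reals, and let $S\subseteq Q\times[-a,a]^d$. If Demon wins $(S,T)$ from $p$ at scale $m$, then he wins $(S^{1/a},T^{1/a})$ from $p$ at scale $m'$.*

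**Intuition.** A cycle with a tiny effect need not be recorded when it is played. A player can erase it from the history, put its effect in stock, and record one large step when the stock is full. This gives a coarser game, to which the same idea applies again.

The size of a large step can be adjusted slightly. Each level thus provides one more direction in which small errors can be cancelled. After $d$ levels, all tiny cycles can be cancelled completely, and a finite game remains.

For the formal proof, fix $a$ and put $\varepsilon=1/((2d+3)a)$.

**Symbolic numbers.** A *symbolic number* is a finite sum $f=\sum_\nu f_\nu X^{-\nu}$ with real exponents $\nu\ge0$ and rational coefficients. Its value at scale $m$ is $f(m)$, and its constant term is $f^\circ=f_0$. The map $f\mapsto f^\circ$ is a ring homomorphism. We use the same notation for vectors and matrices.

A quantity is *moderate* if it is at most $a^{C'}$. It is *negligible* if it is at most $a^{C'}m^{-\theta}$. In both cases, $C',\theta>0$ may depend only on $\mathcal A$ and $\kappa$. A bounded number of times, we shall need a negligible quantity to be smaller than the inverse of a moderate one. We choose $C$ so that all these requirements hold at every scale $m\ge a^C$.

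A family of symbolic numbers is *tame* if:

- its exponents lie in a finite set that depends only on $\mathcal A$ and $\kappa$; and
- its coefficients have moderate absolute values and a moderate common denominator.

A tame family has moderately many members. For each member, $|f(m)-f^\circ|$ is negligible, and $1/|f^\circ|$ is moderate unless $f^\circ=0$. Tameness is preserved by sums of moderately many members, by products of boundedly many members, and by division by one moderate integer. It is also preserved by multiplying each nonzero vector by $X^\nu$, where $\nu$ is the least exponent occurring in it.

**Blocks.** For $i=0,\dots,d+1$, we define a finite set of nonempty paths called *$i$-blocks*, each of them *live* or *dead*. They have the following properties.

- Every infinite path has exactly one prefix that is an $i$-block.
- Every live $i$-block, and every proper prefix of an $i$-block, has a symbolic effect $E_i$. The empty path has effect $0$.
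- Every live $i$-block $b$ has a symbolic $d\times i$ matrix $Y(b)$ such that $Y(b)^\circ$ has rank $i$.
- These effects and matrices form tame families.

A finite path splits uniquely into $i$-blocks followed by a proper prefix of an $i$-block, which we call its *$i$-tail*. The path is *$i$-live* if all these blocks are live. We extend $E_i$ additively to $i$-live paths.

The $0$-blocks are the transitions. All of them are live, and $E_0(p,u,q)=X^{-\kappa}u$.

Suppose that level $i\le d$ is defined. Let $D$ be a moderate common denominator of its effects, and put
$$J=|Q|\,((2a+3)D+1)^d+1.$$
Read $i$-blocks $b_1,b_2,\dots$ and stop at the first $j$ for which one of the following conditions holds, tested in this order:

1. $b_j$ is dead;
2. some suffix $z=b_l\cdots b_j$ is a cycle with $E_i(z)^\circ=0$;
3. $j=J$.

The path $b_1\cdots b_j$ is an $(i+1)$-block of *kind* 1, 2 or 3, respectively. On its proper prefixes we put $E_{i+1}=E_i$. Blocks of kinds 1 and 3 are dead.

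Write a block of kind 2 as $uz$, where $z$ is the shortest such suffix. Put $\zeta=E_i(z)$ and $Y=Y(b_j)$. Choose a set $I$ of $i$ rows with $\det Y_I^\circ\ne0$, and define
$$P=(\det Y_I)^2,\qquad\tilde\zeta=P\cdot\bigl(\zeta-Y\,Y_I^{-1}\zeta_I\bigr).$$
For $i=0$, this means $P=1$ and $\tilde\zeta=\zeta$. By Cramer's rule, $\tilde\zeta$ is a symbolic vector. It vanishes on $I$, and $\tilde\zeta^\circ=0$.

If $\tilde\zeta=0$, the block is dead. Otherwise it is live, and we put $y=X^\nu\tilde\zeta$, where $\nu>0$ is the least exponent in $\tilde\zeta$. Then $y^\circ$ is nonzero and vanishes on $I$, so it is independent of the columns of $Y^\circ$.

The vectors $y$ obtained at this level form a tame family. Hence there is a moderate integer $h\ge1$ with $\sum_y(|y^\circ|+1)\le\varepsilon h$. For a live block we put
$$E_{i+1}(uz)=E_i(u)+y/h,\qquad Y(uz)=(Y\mid y).$$
All four properties are preserved. When $i=d$, the set $I$ contains all rows, so **no $(d+1)$-block is live**.

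From now on, symbolic numbers are evaluated at the current scale $m$. We need two facts.

First, let $b_1\cdots b_J$ be of kind 3. Its $J$ prefixes $b_1\cdots b_l$ with $0\le l<J$ have distinct pairs (last state, constant term of $E_i$), because condition 2 never held. By the choice of $J$, two of these constant terms are more than $2a+3$ apart. Therefore:

$(*)$ *Every block of kind 3 has two proper prefixes whose effects are more than $2a+2$ apart.*

Second, for a live block of kind 2 we have
$$\zeta-Y\,Y_I^{-1}\zeta_I=\tau y,\qquad\text{where }\tau=m^{-\nu}/P>0.\tag{2}$$
For a dead block of kind 2, the left-hand side is $0$. All the quantities $\tau$ and $|Y_I^{-1}\zeta_I|$, over all levels, have a common negligible bound $\rho$. We may therefore assume that $(d+1)\rho<1/h$ at every level.

**The game of level $i$.** An *$i$-strategy* of either player is a strategy together with a rule for corrections. Whenever an $i$-live path completes a block $b$, the rule selects $\alpha\in\mathbb R^i$ with $|\alpha|\le(d+1-i)\rho$, as a function of the path so far.

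The position of an $i$-live path $\pi$ consists of its last state and the vector
$$\mathrm{pos}_i(\pi)=E_i(\pi)+\sum Y(b)\alpha,$$
where the sum ranges over the completed blocks of $\pi$. Success is defined as before, but only $i$-live paths can be successful. An $i$-strategy of Demon wins if every play consistent with it has a successful prefix. An $i$-strategy of Angel wins if no play consistent with it has one.

Level $0$ is the original game. Level $d+1$ is a finite game without corrections, so it is determined. We do not need determinacy at the other levels.

**Lemma 6.** *Let $0\le i\le d$, and fix the scale and the initial state.*

*(a) If $S^\varepsilon\subseteq Q\times[-a-1,a+1]^d$ and Angel wins $(S^\varepsilon,T^\varepsilon)$ at level $i+1$, then she wins $(S,T)$ at level $i$.*

*(b) If Demon wins $(S,T)$ at level $i+1$, then he wins $(S^\varepsilon,T^\varepsilon)$ at level $i$.*

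*Proof.* Given an $(i+1)$-strategy $\sigma$ of either player, we construct an $i$-strategy $\sigma'$. Along an $i$-live path $\pi$, it maintains a *shadow* path $s(\pi)$ and a real *stock* $\omega_y$ for each vector $y$. Initially, the shadow is empty and all stocks are zero. After $\pi$, the strategy $\sigma'$ moves as $\sigma$ does after $s(\pi)$.

Suppose that a transition $t$ is played, and put $s'=s(\pi)t$.

- If $s'$ does not complete an $(i+1)$-block, put $s(\pi t)=s'$. Any correction that is due is zero.
- If $s'$ completes a block of kind 1 or 3, the construction stops, and $\sigma'$ continues arbitrarily.
- If $s'$ completes a block $uz$ of kind 2, apply the correction $-Y_I^{-1}\zeta_I$ to the $i$-block just completed. If $uz$ is live, add $\tau$ to $\omega_y$. Then do one of the following.
  - *Erase.* If $uz$ is dead or $\omega_y<1/h$, obtain $s(\pi t)$ by deleting the suffix $z$ from $s'$.
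  - *Accept.* Otherwise put $s(\pi t)=s'$. Let $(\alpha,\alpha')\in\mathbb R^i\times\mathbb R$ be the correction that $\sigma$ selects for $s'$. Add $\alpha$ to the correction above, and subtract $1/h+\alpha'$ from $\omega_y$.

Each correction has norm at most $\rho+(d-i)\rho$, so it is allowed. After an acceptance, $|\omega_y|\le(d+1)\rho$. Hence $|\omega_y|<1/h$ after every step.

As long as the construction runs, the following invariants hold.

(i) The shadow is $(i+1)$-live and has the same last state and the same $i$-tail as $\pi$.

(ii) Every proper prefix of $s(\pi)$ is the shadow of a proper prefix of $\pi$.

(iii) If $\pi$ is consistent with $\sigma'$, then $s(\pi)$ is consistent with $\sigma$.

(iv) $\mathrm{pos}_i(\pi)=\mathrm{pos}_{i+1}(s(\pi))+\sum_y\omega_yy$.

The first three follow directly by induction. By (i), the paths $\pi t$ and $s'$ complete the same $i$-block, so the corrections above refer to the right matrix $Y$.

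For (iv), both sides change equally inside an $(i+1)$-block. Suppose that $s'=wuz$ completes a block $uz$ of kind 2. By (2), after the first correction the vector of $\pi t$ is
$$\mathrm{pos}_{i+1}(wu)+\tau y+\sum_{y'}\omega_{y'}y'.$$
Here the stocks have their old values, and the term $\tau y$ is absent if the block is dead. This proves (iv) for an erasure. An acceptance adds $Y\alpha$ to this vector and adds $Y\alpha+(1/h+\alpha')y$ to $\mathrm{pos}_{i+1}(wu)$. The change of $\omega_y$ makes up the difference.

By (iv) and the choice of $h$, the positions of $\pi$ and $s(\pi)$ are at most $\varepsilon$ apart.

(a) Let $\sigma$ be winning for Angel. Suppose that a path $\pi$ consistent with $\sigma'$ is successful for $(S,T)$. All shadows built along $\pi$ have positions in $S^\varepsilon$, and by (ii) so do their prefixes. By $(*)$, no block of kind 3 is completed. No block of kind 1 is completed either, because $\pi$ is $i$-live. Hence $s(\pi)$ is defined. It is consistent with $\sigma$ and successful for $(S^\varepsilon,T^\varepsilon)$, which is a contradiction.

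(b) Let $\sigma$ be winning for Demon, and consider a play consistent with $\sigma'$. Suppose that no shadow up to and including $s(\pi)$ is successful, and let $t$ be the next transition. The path $s(\pi)t$ is consistent with $\sigma$. By (ii), none of its proper prefixes is successful. Since $\sigma$ wins, $s(\pi)t$ is a prefix of a successful path. It is therefore $(i+1)$-live, and all its prefixes have positions in $S$. It follows that $\pi t$ is $i$-live, that the construction continues, and that $s(\pi t)$ has its position in $S$.

Suppose that no shadow is ever successful. Blocks have bounded length, so infinitely many blocks are completed, and all of them are live. Each erasure increases one of finitely many bounded stocks by at least a fixed positive amount. Hence infinitely many blocks are accepted. Accepted blocks are never erased, so they form a play consistent with $\sigma$ that has no successful prefix. This is impossible.

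Thus some shadow is successful. The first prefix $\pi$ with a successful shadow is itself successful for $(S^\varepsilon,T^\varepsilon)$. ∎

*Proof of Proposition 5.* Suppose that Demon wins $(S,T)$ at level $0$ and scale $m$. By $d+1$ applications of Lemma 6(a), Angel does not win $(S^{(d+1)\varepsilon},T^{(d+1)\varepsilon})$ at level $d+1$. Hence Demon wins that finite game.

The blocks and symbolic effects do not depend on the scale. By tameness, the values of $E_{d+1}$ at $m$ and at $m'$ differ by at most $\varepsilon$. The same strategy therefore wins $(S^{(d+2)\varepsilon},T^{(d+2)\varepsilon})$ at level $d+1$ and scale $m'$. Now apply Lemma 6(b) $d+1$ times. The total enlargement is $(2d+3)\varepsilon=1/a$. ∎

### 3.3 Existence of the limit

Let $F=\mathcal C[o]\in\Theta(n^k)$.

**Intuition.** Demon wants to imitate, at scale $n/\lambda$, an optimal strategy for scale $n$. While the counters have magnitude about $n^\kappa$, Proposition 5 lets him keep about $\lambda^{-\kappa}v$ when the imitated play is at $v$. If the magnitudes grow to $n^{\kappa'}$ with $\kappa'\ge\kappa$, he needs only $\lambda^{-\kappa'}v$, which he already has.

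The difficulty is that the range in which Proposition 5 applies depends on $\kappa$. These ranges might shrink along an increasing sequence of exponent vectors. Lemma 8 deals with this.

We first confine all counters to a polynomial range. The next lemma is Rackoff's argument [12], adapted to alternating VASS in [6]. A proof is given in Appendix A.

**Lemma 7.** *There is a polynomial $\ell$, depending only on $\mathcal A$, such that the following holds for every integer $t\ge1$. If Demon can force $o\ge t$ from a configuration, then he can do so within $\ell(t)$ steps.*

Fix an integer $K_0\ge k$ and a constant $\Gamma\ge1$. Let $K$ be the vector with $K_o=k$ and $K_c=K_0$ for $c\ne o$. Call a configuration *$(n,t)$-winning* if Demon can force $o\ge t$ from it while all vectors visited, including the first and the last, lie between $0$ and $\Gamma n^K$.

By Lemma 7, we can choose $K_0$ and $\Gamma$ so that, for every $n\ge1$, some configuration $p\vec n$ is $(n,F(n))$-winning. For the counter $o$, note that its value is at most $F(n)+W$ when it first reaches $F(n)$.

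Let $\mathcal K=\{\kappa\in\mathbb R^d:\vec1\le\kappa\le K\}$. Call $\kappa\in\mathcal K$ *good with constant $\beta>0$* if the following holds for all sufficiently large $n$. For every $\lambda\in[1,2]$, every $t$, every $(n,t)$-winning $qv$ with $v\le n^{\kappa+\beta}$, and every $w\in\mathbb N^d$,
$$w\ge\lambda^{-\kappa}v+n^{\kappa-\beta}\quad\Longrightarrow\quad\mathit{Cval}[o](qw)\ge\lambda^{-k}t.\tag{3}$$
Decreasing $\beta$ preserves this property. We call $\kappa$ *good* if it is good with some constant, and *bad* otherwise.

**Lemma 8.** *Every $\kappa\in\mathcal K$ is good.*

*Proof.* Suppose that $\kappa$ is good with constant $\beta$. Then every $\kappa''\in\mathcal K$ with $\kappa-\beta/2\le\kappa''\le\kappa$ is good with constant $\beta/2$, because the conditions on $v$ and $w$ only become stronger.

A nonempty chain in $\mathcal K$ has elements arbitrarily close to its supremum. Hence the supremum of a chain of bad vectors is bad. If a bad vector exists, Zorn's lemma therefore gives a maximal bad vector $\kappa$. We show that this $\kappa$ is good.

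*Choice of constants.* Let $C$ be the constant of Proposition 5 for $\kappa$, and put $b=1/(2C)$. The set
$$H=\{\xi\in\mathcal K:\xi\ge\kappa,\ |\xi-\kappa|\ge b/3\}$$
is compact and possibly empty. By maximality, every $\kappa'\in H$ is good with some constant $\beta(\kappa')$. Cover $H$ by finitely many open balls with centres $\kappa'\in H$ and radii $\beta(\kappa')/3$. Choose $\beta>0$ such that $\beta\le b/2$ and $9\beta\le\beta(\kappa')$ for all these centres.

Let $n$ be large, and let $\lambda,t,qv,w$ satisfy the hypotheses of (3). Put
$$\eta=n^{-3\beta},\qquad m=(1+\eta)\,n/\lambda,\qquad a=\lfloor n^b\rfloor.$$
Both $n$ and $m$ are at least $a^C$.

*Imitation.* Follow a strategy witnessing that $qv$ is $(n,t)$-winning. Stop as soon as $o\ge t$ or some counter $c$ exceeds $n^{\kappa_c+b/2}$. Every play stops, and every stopping configuration is $(n,t)$-winning.

Let $S$ consist of the positions $(q',n^{-\kappa}(v'-v))$ of all configurations $q'v'$ that can be visited in this way. Let $T$ consist of the positions of the stopping configurations. For large $n$, we have $S\subseteq Q\times[-a,a]^d$.

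Proposition 5 gives a strategy that wins $(S^{1/a},T^{1/a})$ at scale $m$. Let Demon use it from $qw$. Every vector $w'$ that he visits, in a state $q'$, satisfies
$$w'\ge w+(1+\eta)^\kappa\lambda^{-\kappa}(v'-v)-m^\kappa/a$$
for one of the configurations $q'v'$ above. Eventually, this holds for a stopping configuration.

We have $((1+\eta)^\kappa-1)\,v=O(n^{\kappa-2\beta})$ and $m^\kappa/a=O(n^{\kappa-2\beta})$. Using the hypothesis on $w$ and $\kappa\ge\vec1$, we obtain
$$w'\ge(1+\eta)\,\lambda^{-\kappa}v'+\tfrac12n^{\kappa-\beta}.\tag{4}$$
In particular, no counter becomes negative.

*After stopping.* It remains to show that $\mathit{Cval}[o](q'w')\ge\lambda^{-k}t$ when $q'v'$ is a stopping configuration. If $v'_o\ge t$, this follows from (4) and $\kappa_o\le k$.

Otherwise, some counter exceeds its bound. Define
$$\xi_c=\min\{K_c,\ \max\{\kappa_c,\log_nv'_c\}\}.$$
Then $\xi\ge\kappa$, $v'\le\Gamma n^\xi$, and $n^\xi\le\max\{v',n^\kappa\}$ componentwise. The counter that exceeds its bound has $\xi_c\ge\kappa_c+b/2-\log_n\Gamma$. Hence $\xi\in H$ for large $n$.

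Take a centre $\kappa'$ with $|\xi-\kappa'|<\beta'/3$, where $\beta'=\beta(\kappa')$. For large $n$, we have $v'\le n^{\kappa'+\beta'}$. Since $\kappa'\ge\kappa$, inequality (4) gives
$$w'-\lambda^{-\kappa'}v'\ \ge\ \eta\lambda^{-\kappa}v'+\tfrac12n^{\kappa-\beta}\ \ge\ 2^{-K_0}n^{\xi-3\beta}\ \ge\ 2^{-K_0}n^{\kappa'-2\beta'/3}\ \ge\ n^{\kappa'-\beta'}.$$
The goodness of $\kappa'$ now yields $\mathit{Cval}[o](q'w')\ge\lambda^{-k}t$.

Only finitely many centres are involved, so the required lower bound on $n$ is independent of $\lambda,t,q,v,w$. Thus $\kappa$ is good, which is a contradiction. ∎

*Proof of Theorem 3.* By Lemma 8, the vector $\vec1$ is good with some constant $\beta\le1$. Let $m$ be a large integer and let $m\le n\le3m/2$. Put $\lambda=n/(m-n^{1-\beta})$, which lies in $[1,2]$. Apply (3) with $v=\vec n$, $w=\vec m$ and $t=F(n)$. We obtain $F(m)\ge\lambda^{-k}F(n)$, that is,
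$$\frac{F(n)}{n^k}\le\frac{F(m)}{(m-n^{1-\beta})^k}=\frac{F(m)}{m^k}+O(m^{-\beta}).$$

For an arbitrary $n\ge m$, iterate this inequality along $m_0=m$, $m_{i+1}=\min\{n,\lfloor3m_i/2\rfloor\}$. The errors are dominated by a geometric series with sum $O(m^{-\beta})$. Since $F(n)/n^k$ is bounded, increasing $B$ covers the small values of $m$. This proves (1).

Taking the upper limit in $n$ and then the lower limit in $m$ gives $\limsup F(n)/n^k\le\liminf F(m)/m^k$. So the limit $\gamma$ exists, and it is positive because $F\in\Omega(n^k)$. Letting $n\to\infty$ in (1) gives the last claim. ∎

## 4 Demonic VASS

The slow convergence in Theorem 4 cannot occur without Angel.

**Theorem 9.** *Let $F$ be $\mathcal L$ or $\mathcal C[c]$ for a demonic VASS, and suppose that $F$ is polynomially bounded, of degree $k$. Then $F(n)=\gamma n^k+O(n^{k-\beta})$ for some $\gamma,\beta>0$.*

*For every $k\ge2$, there is a demonic VASS with $\mathcal C[o](n)=2^{k-1}n^k-\Theta(n^{k-1/k})$. Hence, neither here nor in Theorem 3 can one always take $\beta>1/k$.*

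### 4.1 Lower bounds on the error

Consider the following sequence of gadgets, followed by a state with the self-loop $(-y_k,-w_k,+o)$:
$$\mathit{Mult}(y_0,w_1,y_1);\ \dots;\ \mathit{Mult}(y_{k-1},w_1,y_k);$$
$$\mathit{Mult}(e_1,w_1,w_2);\ \dots;\ \mathit{Mult}(e_{k-1},w_{k-1},w_k).$$

Suppose that the first $k$ gadgets make $s$ switches in total. On entering the last state, we have
$$y_k\le2n(s+2)^k,\qquad w_k\le(n-s)(2n)^{k-1}+O(n^{k-1}).$$
The largest value of $o$ attainable from there is $n+\min\{y_k,w_k\}$.

If $s+2\le\frac12n^{1-1/k}$, then $y_k\le n^k/2$. Otherwise, $w_k\le2^{k-1}n^k-\Omega(n^{k-1/k})$.

Conversely, let Demon make $\lceil2n^{1-1/k}\rceil$ switches in each of the first $k$ gadgets. He can then reach $y_k\ge2^{k+1}n^k$ and $w_k\ge2^{k-1}n^k-O(n^{k-1/k})$. This proves the second part of Theorem 9.

### 4.2 Upper bounds on the error

We use the following result of [3, Section 3.2]. Every path $\eta_1,\dots,\eta_i$ in the DAG of strongly connected components has a vector $\kappa^i\in\{1,2,\dots,\infty\}^d$. These vectors are non-decreasing along the path and have two properties.

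- **(U)** On computations from $\vec n$ that follow the path, every counter $c$ with $\kappa^i_c<\infty$ is $O(n^{\kappa^i_c})$.
- **(P)** Some such computation ends with all counters $c$ simultaneously in $\Omega(n^{\kappa^i_c})$. For $\kappa^i_c=\infty$, this is read as $2^{\Omega(n)}$.

Let $F=\mathcal C[o]$. By Theorem 3, only the upper bound on $F$ remains to be proved. We scale an optimal computation up, and then repair it with the device from [3] of dividing the counters into separate shares.

Fix a large $n$ and a computation from $\vec n$ that ends with $o=F(n)$. Write its path as $\pi_1t_1\pi_2\cdots\pi_j$, where $\pi_i$ lies in the component $\eta_i$ and $t_i$ leads to $\eta_{i+1}$. By (U), (P) and $F\in\Theta(n^k)$, we have $\kappa^j_o=k$. Let $K_1$ bound the finite entries of the vectors of all paths in the DAG.

Put $a=\lfloor n^{1/C}\rfloor$, where $C$ is large enough for the finitely many instances of Proposition 5 used below. Let $m$ be an integer that is sufficiently large relative to $n$. All implicit constants below depend only on the VASS.

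*Scaling up.* Project the VASS to the counters that are finite in $\kappa^i$. Apply Proposition 5 with scales $n$ and $m$, where $S$ consists of the positions of the prefixes of $\pi_i$ and $T$ consists of its last position. By (U), the required bound on $S$ holds. We obtain a path $\pi'_i$ in $\eta_i$ with the same endpoints as $\pi_i$. After deleting cycles whose projected effect is zero, it has length $m^{O(1)}$.

Execute $\pi'=\pi'_1t_1\pi'_2\cdots\pi'_j$ from $\vec m$ over the integers. Along $\pi'_i$, every counter $c$ with $\kappa^i_c<\infty$ has value at least
$$(m/n)^{\kappa^i_c}\,v_c-O(m^{\kappa^i_c}/a).\tag{5}$$
Here $v$ is a vector visited by the original computation along $\pi_i$. At the end of $\pi'_i$, it is the last such vector.

By the choice of $\pi'_i$, it suffices to check (5) at the start of $\pi'_i$, with $v$ the first vector along $\pi_i$. We use induction on $i$, with $\kappa^0=\vec1$.

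- If $\kappa^i_c=\kappa^{i-1}_c$, the connecting transition adds an error of $O((m/n)^{\kappa^i_c})$.
- If $\kappa^i_c>\kappa^{i-1}_c$, then $v_c=O(n^{\kappa^i_c-1})$ by (U), so the first term of (5) is $O(m^{\kappa^i_c}/n)$.

Since $a\le n$, both are absorbed in the error term. The counters with $\kappa^i_c=\infty$ are at least $-m^{O(1)}$.

*Repair.* Put $N=\lceil m\,a^{-1/(2K_1)}\rceil$. For each $i\le j$, take the computation from $\vec N$ given by (P) for $\eta_1,\dots,\eta_i$. By adding and removing $O(1)$ transitions, turn it into a sequence of cycles at the first states of $\pi'_1,\dots,\pi'_i$. This sequence can be executed from $2\vec N$, and its final values still satisfy (P).

Insert all $j$ sequences into $\pi'$, and give each of them its own additional share $2\vec N$ of the initial vector. Every share stays non-negative.

Once the cycles at the start of $\pi'_i$ have been executed, the $i$-th share no longer changes. It holds $\Omega(m^{\kappa^i_c}/\sqrt a)$ in each finite coordinate and $2^{\Omega(N)}$ in the others. This covers the error in (5), the polynomial deficit of the remaining counters, and the transition $t_i$. The combined path is therefore a computation, and it ends with $o\ge(m/n)^kF(n)$. Hence
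$$F(m+2|Q|N)\ge(m/n)^kF(n).$$

Divide by $m^k$ and let $m\to\infty$. By Theorem 3,
$$\frac{F(n)}{n^k}\le\gamma\bigl(1+2|Q|\,a^{-1/(2K_1)}\bigr)^k=\gamma+O\bigl(n^{-1/(2K_1C)}\bigr).$$
This completes the proof of Theorem 9. ∎

## 5 Conclusions, future work

Every polynomial termination or counter complexity of a VASS game has a leading coefficient. Games and demonic VASS have the same possible degrees, but they differ in how the coefficient is approached. For demonic VASS, the relative error is polynomially small. For games, this holds only from below.

Two questions remain open. Our proof of Theorem 3 is not effective, and we do not know whether $\gamma$ can be approximated algorithmically for every game. By Theorem 4(b), evaluating $F(n)/n^k$ at an $n$ given by one fixed primitive recursive function of the precision does not work for all games. We also do not know whether $1/k$ is the best exponent in Theorem 9 for $k\ge2$.

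## Appendix A: A proof of Lemma 7

Consider the projections of $\mathcal A$ that keep $o$ and $j$ further counters. In such a projection, call a configuration *winning* if Demon can force $o\ge t$ from it. We show that he can then do so within $\ell_j$ steps, where
$$\ell_0=|Q|\,t,\qquad\ell_j=|Q|\,t\,(W\ell_{j-1})^j+\ell_{j-1}.$$

We use a standard fact about reachability games. If there are only $M$ non-target vertices, a player who can force the target can do so within $M$ steps. This settles the case $j=0$.

For $j\ge1$, call a configuration *final* if $o\ge t$ or some other kept counter is at least $W\ell_{j-1}$. From a winning configuration, Demon can force a final winning configuration while visiting only winning ones. There are at most $|Q|\,t\,(W\ell_{j-1})^j$ non-final configurations, so he can do this within that many steps.

If $o<t$ at that point, he ignores a counter that is at least $W\ell_{j-1}$. The configuration is still winning in the smaller projection, so by induction he wins within $\ell_{j-1}$ further steps. The ignored counter cannot become negative during these steps.

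Thus $\ell=\ell_{d-1}$ is the required polynomial in $t$. ∎
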